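\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\hil}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{The spectral content of the Mourre estimate}
\author{Claude}
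\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which spectral types are compatible with a Mourre estimate when only the first commutator is assumed bounded. A unitary or selfadjoint operator with simple spectrum has a conjugate operator at a point of its spectrum if and only if its spectral type there is that of a doubling measure of exponent less than $2$. For contractions we prove, with one commutator, a weighted resolvent estimate with optimal exponents. We discuss the consequences for the dynamics, for characteristic functions and for contractive quantum walks.
\end{abstract}

\section{Introduction}

Mourre's method \cite{Mo} derives a limiting absorption principle from two assumptions on an operator and a selfadjoint operator $A$. The first is that their commutator is positive. The second is some control of the second commutator, which is expressed by the class $\mathcal C^{1,1}(A)$ of \cite{ABG}. Only the first assumption has a direct dynamical meaning: it says that the observable $A$ increases along the evolution.

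In this paper we ask what the first assumption implies by itself, and which operators satisfy it for some $A$. We consider a contraction $V$ on a separable Hilbert space $\hil$ and its resolvent
\[
G(z):=(1-zV^*)^{-1},\qquad z\in\bD:=\{z\in\bC;\ |z|<1\}.
\]
Unitary operators are a special case, and selfadjoint operators are included through the Cayley transform.

\medskip
We mention the work closest to ours.

Under the $\mathcal C^{1,1}(A)$ condition, $\bra A\ket^{-s}G(z)\bra A\ket^{-s}$ is bounded for $s>1/2$, where $\bra A\ket:=(1+A^2)^{1/2}$. For unitary operators see \cite{FRT,ABC}, and \cite{Kr} for the optimal spaces. For contractions this is due to Asch and Bourget \cite{AB}, whose paper is our starting point; their local theorem needs a factorization of $V$ and a technical hypothesis. See \cite{Ro} for dissipative operators.

Below $\mathcal C^{1,1}(A)$ the bound can fail \cite[Appendix 7.B]{ABG}. Gol\'enia and Mandich \cite{GM} proved pointwise and time-averaged local decay, without a rate, in the intermediate class $C^{1,\mathrm u}(A)$. They listed both statements as open in $C^1(A)$. Mixing is known in $C^1(A)$ if the time averages of the commutator converge strongly \cite{Ti}.

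For \emph{bounded} $A$, the Putnam--Kato theory ties positive commutators to absolute continuity \cite{Ka}. We know of no corresponding characterization for the Mourre estimate.

The class of measures that gives the answer comes from function theory. It consists of the Clark measures of the maps $\bD\to\bD$ which contract the hyperbolic metric by a factor less than one. These were recently described by Nicolau \cite{Ni}; see also \cite{AAN}.

\subsection{Main results}

We write $V\in C^1(A)$ if the form $[A,V]$ on $D(A)$ extends to a bounded operator $\ad_AV$. A unitary $U$ is in $C^1(A)$ if and only if it preserves a core of $A$ on which $U^*AU-A$ is bounded, and then $U^*AU-A=U^*\ad_AU$; see \cite{ABG,AB}. We denote its spectral family by $E$. Scalar products are antilinear on the left. For $\lambda\in\partial\bD$ put
\[
N_\lambda:=\Re(1-\bar\lambda V)\ge0 .
\]

\begin{definition}
A contraction $V\in C^1(A)$ satisfies a \emph{strict Mourre estimate} on a compact set $\Theta\subset\partial\bD$ if there are $a>0$ and $C$ such that
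\begin{equation}\label{mourre}
\Re(V^*\ad_AV)\ge a-CN_\lambda\qquad(\lambda\in\Theta).
\end{equation}
If this holds for $\Theta=\{\lambda\}$, we say that $A$ is \emph{conjugate} to $V$ at $\lambda$.
\end{definition}

For unitary operators this is the usual notion: $E(J)(U^*AU-A)E(J)\ge a'E(J)$ for some $a'>0$ and some open arc $J\ni\lambda$.

\begin{definition}
A finite positive measure $\mu$ is \emph{of class} $(D)$ on an arc $J_0\subset\partial\bD$, possibly the whole circle, if $\mu(J_0)>0$ and there are $C$ and $d<2$ such that
\[
\mu(J)\le C\left(\frac{|J|}{|I|}\right)^{d}\mu(I)\qquad\text{for all arcs }I\subset J\subset J_0 .
\]
The same definition applies to intervals of $\bR$.
\end{definition}

Our first result characterizes the global estimate.

\begin{theorem}\label{global}
Let $\mu$ be a probability measure on $\partial\bD$ and let $U$ be multiplication by $\zeta$ on $L^2(\mu)$. The following are equivalent:
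\begin{enumerate}
\item[(a)] there is a selfadjoint $A$ with $U\in C^1(A)$, $1\in\ker A$ and $U^*AU-A\ge a$ for some $a>0$;
\item[(b)] $\mu$ is of class $(D)$ on $\partial\bD$.
\end{enumerate}
Moreover, if $U\in C^1(A)$ is any unitary operator with $U^*AU-A\ge a>0$, then its maximal spectral type contains a measure of class $(D)$ on $\partial\bD$.
\end{theorem}

The local version makes no reference to a particular vector.

\begin{theorem}\label{local}
Let $U$ be unitary and let $\lambda$ be in its spectrum. If $U$ has a conjugate operator at $\lambda$, then its maximal spectral type contains a measure which is of class $(D)$ on a neighborhood of $\lambda$. The converse holds if the spectral multiplicity of $U$ is constant near $\lambda$. Both statements also hold for selfadjoint operators.
\end{theorem}

Measures of class $(D)$ can be very singular.

\begin{corollary}\label{sc}
For every $\eta>0$ there are a unitary $U\in C^1(A)$ with $U^*AU-A\ge1$ and a cyclic vector $\psi\in\ker A$ such that the spectrum of $U$ is purely singular continuous, its spectral measure is carried by a set of Hausdorff dimension less than $\eta$, and $\bra\psi,U^n\psi\ket\not\to0$.
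\end{corollary}

Our last theorem says how much of the limiting absorption principle survives. It is governed by one number $k\in[0,1)$.

\begin{definition}
A contraction $V\in C^1(A)$ satisfies $(M_k)$ on a compact set $\Theta$ if there are $c>0$ and $C_0\ge0$ such that $M:=V-c^{-1}\ad_AV$ obeys
\[
|\bra\chi,M\varphi\ket|\le k\|\chi\|\|\varphi\|+C_0\bigl(\|N_\lambda^{1/2}\chi\|\|\varphi\|+\|\chi\|\|N_\lambda^{1/2}\varphi\|\bigr)
\]
for all $\lambda\in\Theta$ and $\chi,\varphi\in\hil$.
\end{definition}

By Lemma \ref{Mk}, every strict Mourre estimate implies $(M_k)$ for some $k<1$. If $V$ is unitary and its commutator lies between $a$ and $b$ near $\Theta$, one can take
\[
k=\frac{b-a}{b+a}.
\]

\begin{theorem}\label{lap}
Let the contraction $V$ satisfy $(M_k)$ on $\Theta$. Then for $s>\frac{1-k}{2}$,
\begin{equation}\label{eq:lap}
\|\bra A\ket^{-s}(1-zV^*)^{-1}\bra A\ket^{-s}\|\le C(1-|z|)^{-k},\qquad z\in[0,1)\cdot\Theta .
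\end{equation}
The spectral measure of the unitary part of $V$ vanishes on the Borel subsets of the interior of $\Theta$ of Hausdorff dimension less than $1-k^2$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item For each $k$, neither the exponent $k$ nor the threshold $\frac{1-k}{2}$ in \eqref{eq:lap} can be lowered; see Section \ref{fund}.
\item Corollary \ref{sc} and Proposition \ref{decay} settle the two questions of \cite{GM} mentioned above, at points where the Mourre estimate is strict. Pointwise local decay can fail in $C^1(A)$, while averaged local decay holds with a power rate.
\item We do not classify operators of nonconstant multiplicity, and we do not claim that $1-k^2$ is optimal. The same expression occurs for quasisymmetric maps in \cite{PS}.
\end{enumerate}
\end{remarks}

Section \ref{app} contains examples and relates our hypotheses to those of \cite{AB}. Section \ref{dyn} concerns the dynamics. In Section \ref{direct} we prove Theorem \ref{lap} and the necessity of $(D)$. The main step, the construction of a conjugate operator from a measure, is in Section \ref{inverse}. Two lemmas of function theory are proved in the Appendix.

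\section{Applications and discussion of the hypotheses}\label{app}

\subsection{Verifying the hypotheses}

We will use the identities
\begin{equation}\label{2N}
2N_\lambda=(1-\bar\lambda V)^*(1-\bar\lambda V)+1-V^*V=(1-\bar\lambda V)(1-\bar\lambda V)^*+1-VV^* .
\end{equation}

\begin{lemma}\label{Mk}
\begin{enumerate}
\item A strict Mourre estimate on $\Theta$ implies $(M_k)$ on a neighborhood of $\Theta$, for some $k<1$.
\item Let $U\in C^1(A)$ be unitary, $\Theta'\supset\Theta$ open and $E=E(\Theta')$. If $aE\le E(U^*AU-A)E\le bE$ with $0<a\le b$, then $(M_k)$ holds on $\Theta$ with $k=\frac{b-a}{b+a}$. If $\Theta'=\partial\bD$, it holds with $C_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. After decreasing $a$, \eqref{mourre} holds on a neighborhood of $\Theta$. There $B_\lambda:=V^*\ad_AV+CN_\lambda$ satisfies $\Re B_\lambda\ge a$ and $\|B_\lambda\|\le b$ for some $b$. With $c=b^2/a$ we get $\|1-B_\lambda/c\|^2\le1-a^2/b^2$. Now
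\[
M=V(1-B_\lambda/c)+c^{-1}CVN_\lambda-c^{-1}(1-VV^*)\ad_AV ,
\]
and $1-VV^*\le2N_\lambda$ by \eqref{2N}.

2. Take $c=(a+b)/2$. Then $\|EME\|\le k$, and $\|(1-E)\varphi\|\le C\|N_\lambda^{1/2}\varphi\|$ for $\lambda\in\Theta$.
\end{proof}

The global theorem of \cite{AB} assumes $\Re(V^*\ad_AV)\ge a$, a special case of \eqref{mourre}. The local theorem assumes, among other things, the following:
\begin{itemize}
\item $V=PUQ\in C^1(A)$ with $0\le P,Q\le1$ and $U\in C^1(A)$ unitary;
\item $U$ satisfies a Mourre estimate near $\lambda$ with constant $a$ and a compact remainder, and $\lambda$ is not an eigenvalue of $U$;
\item $\|i\,\ad_A\Im W-K\|<a$ for $W=U^*V$ and some compact $K$.
\end{itemize}
These assumptions already imply \eqref{mourre} at $\lambda$. Otherwise there are unit vectors $\varphi_n$ with $\bra\varphi_n,N_\lambda\varphi_n\ket\to0$ and $\limsup\Re\bra\varphi_n,V^*\ad_AV\varphi_n\ket\le0$. Since $\|V\varphi_n\|\to1$, the vectors $(1-Q)\varphi_n$ and $(1-P)U\varphi_n$ tend to $0$. So do $(1-W)\varphi_n$ and $(U-\lambda)\varphi_n$, and hence $\varphi_n\to0$ weakly. But then
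\[
\Re\bra\varphi_n,V^*\ad_AV\varphi_n\ket=\bra\varphi_n,(U^*\ad_AU+i\,\ad_A\Im W)\varphi_n\ket+o(1)
\]
has a positive lower limit. Thus Theorem \ref{lap} applies without the $\mathcal C^{1,1}(A)$ condition and without the operator inequality in hypothesis (H4) of \cite{AB}.

\subsection{Fundamental example}\label{fund}

Let $0<k<1$ and let $\mu$ have density $w(\theta)=\mathrm{const}\,|\sin(\theta/2)|^{-k}$, where $\zeta=e^{i\theta}$. Let $U$ be multiplication by $\zeta$, and $Rf(\zeta):=f(\bar\zeta)$. On Laurent polynomials consider the Dunkl--Cherednik operator \cite{Ch}
\[
A:=\zeta\partial_\zeta-\frac k2\,\frac{1}{1-\bar\zeta}(1-R)=-i\Bigl(\partial_\theta+\frac{w'}{2w}(1-R)\Bigr)-\frac k4(1-R).
\]
It is symmetric: $w'/w$ is odd, and the boundary terms at $\theta=\pm\epsilon$ add up to $O(\epsilon^{1-k})$. It does not raise the degree, so it is essentially selfadjoint. One computes
\[
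U^*AU-A=1-\tfrac k2(1+\bar\zeta)R ,
\]
which lies between $1-k$ and $1+k$. So $(M_k)$ holds on $\partial\bD$. Since $A1=0$ and $\Re\bra1,G(r)1\ket\ge C^{-1}(1-r)^{-k}$, the exponent in \eqref{eq:lap} is attained for every $s$.

The bilateral shift, with the position operator as $A$, satisfies $(M_k)$ for all $k$. Testing on the indicator of $\{1\le n\le(1-r)^{-1}\}$ shows that the left side of \eqref{eq:lap} at $z=r$ is at least $C^{-1}(1-r)^{2s-1}$ for $s\ge0$. So \eqref{eq:lap} fails for $s<\frac{1-k}2$.

\subsection{Contractive quantum walks}

On $\ell^2(\bZ;\bC^2)$ let $V=S\Gamma$. Here $S$ shifts the first component to the right and the second to the left, and the coins $\Gamma(x)$ are $2\times2$ contractions. For $A=\mathrm{diag}(x,-x)$ one has $\ad_AV=V+S[A,\Gamma]$. Hence $(M_k)$ holds on $\partial\bD$ as soon as
\[
k:=2\sup_{x}\,|x|\max\bigl(|\Gamma_{12}(x)|,|\Gamma_{21}(x)|\bigr)<1 .
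\]
The diagonal entries may carry arbitrary disorder and absorption.

\subsection{Characteristic functions}

By polar decomposition, an invertible completely non-unitary contraction with defect indices $(1,1)$ has the form $V=UQ$ on some $L^2(\mu)$. Here $U$ is multiplication by $\zeta$ and $Q=1-\rho|1\ket\bra1|$ with $0<\rho<1$. Up to an automorphism of $\bD$, its characteristic function $\Phi$ is $(F-1)/(F+1)$, with $F$ as in \eqref{F} below \cite{LT}. If $A1=0$, then $V\in C^1(A)$ if and only if $U\in C^1(A)$, and $V^*\ad_AV=Q(U^*\ad_AU)Q$.

Theorem \ref{global} and Lemma \ref{D} therefore give the following criterion. There is a selfadjoint $A$ annihilating the defect vector, with $V\in C^1(A)$ and $\Re(V^*\ad_AV)\ge a>0$, if and only if
\[
\sup_{z\in\bD}\frac{(1-|z|^2)|\Phi'(z)|}{1-|\Phi(z)|^2}<1 .
\]

\subsection{Selfadjoint operators}\label{sa}

A selfadjoint $H$ is of class $C^1(A)$ if and only if $U=(H-i)(H+i)^{-1}$ is, and then
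\[
U^*\ad_AU=2(H-i)^{-1}\,i[A,H]\,(H+i)^{-1}.
\]
So, up to the sign of $A$, strict Mourre estimates for $H$ and $U$ are equivalent \cite{FRT,Kr}. The Cayley map preserves the local condition $(D)$. Hence the selfadjoint case of Theorem \ref{local} follows from the unitary case.

Similarly, suppose that $i[H,A]$ lies between $a>0$ and $b$ on a neighborhood of a compact interval $I$. Applying Theorem \ref{lap} on short arcs gives
\[
\|\bra A\ket^{-s}(H-x\mp iy)^{-1}\bra A\ket^{-s}\|\le Cy^{-k}\qquad(x\in I,\ 0<y\le1)
\]
for all $k\in(\frac{b-a}{b+a},1)$ and $s>\frac{1-k}2$.

\subsection{Singular spectrum, proof of Corollary \ref{sc}}

Let $q\ge3$. Put $p_j=q^{-3/2}$ for $j\in\{0,\dots,q-1\}\setminus\{1\}$ and $p_1=1-(q-1)q^{-3/2}$. Let $\mu$ be the law of $\exp(2\pi i\sum_{l\ge1}\epsilon_lq^{-l})$, with independent digits $\epsilon_l$ of law $(p_j)$.

Each $q$-adic arc has at least the fraction $q^{-3/2}$ of the mass of its parent. Since $p_0=p_{q-1}$, adjacent $q$-adic arcs of the same length have comparable masses. So $\mu$ is of class $(D)$ with $d=3/2$, and Theorem \ref{global} provides $A$, which we may rescale.

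The measure $\mu$ has no atoms. By the law of large numbers it is carried by a set of dimension $-\sum p_j\log p_j/\log q$, which tends to $0$ as $q\to\infty$. Choose $n\ne0$ with $\int\zeta^nd\mu\ne0$. For every $q$-adic arc $I$ and all large $l$,
\[
\int_I\zeta^{nq^l}d\mu=\mu(I)\int\zeta^nd\mu\ne0 .
\]
This proves the corollary. \qed

\smallskip
By Theorem \ref{local}, the operator $H$ of multiplication by $\theta\in(0,2\pi)$ on $L^2(\mu)$ has a conjugate operator at each point of $(0,2\pi)$. The last display shows that $e^{-itH}$ does not tend weakly to $0$ on any of the corresponding spectral intervals.

\section{Dynamics}\label{dyn}

The resolvent estimate yields a substitute for Kato smoothness.

\begin{proposition}\label{decay}
Assume $(M_k)$ on $\Theta=\partial\bD$ and let $s>\frac{1-k}2$. Then for $T\ge2$ and $\varphi\in\hil$,
\[
\sum_{0\le n\le T}\bigl(\|\bra A\ket^{-s}V^n\varphi\|^2+\|\bra A\ket^{-s}V^{*n}\varphi\|^2\bigr)\le CT^k\|\varphi\|^2 .
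\]
For unitary $V$ and general $\Theta$, this holds for $\varphi\in\ran E(\Theta_0)$, where $\Theta_0$ is a compact subset of the interior of $\Theta$.
\end{proposition}

\begin{proof}
Let $W=\bra A\ket^{-s}$, $r=1-1/T$ and
\begin{equation}\label{Pz}
\cP(z):=G+G^*-1=G^*(1-|z|^2VV^*)G\ge0 .
\end{equation}
By Parseval's identity, the sum is at most $C\int\|W\cP(re^{i\theta})\varphi\|^2d\theta$. We have $\|W\cP\varphi\|^2\le\|W\cP W\|\bra\varphi,\cP\varphi\ket$, and $\bra\varphi,\cP\varphi\ket$ has mean $\|\varphi\|^2$. So Theorem \ref{lap} gives the claim. In the local case, $\cP(re^{i\theta})E(\Theta_0)$ is uniformly bounded for $e^{i\theta}\notin\Theta$.
\end{proof}

In the setting of Section \ref{sa}, the same proof with the Poisson kernel of the half plane gives $\int_0^T\|\bra A\ket^{-s}e^{-itH}1_I(H)\varphi\|^2dt\le CT^k\|\varphi\|^2$ for $T\ge2$.

\section{Proof of Theorem \ref{lap} and necessity of $(D)$}\label{direct}

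We assume $(M_k)$ on $\Theta$. Throughout, $z=r\lambda$ with $\lambda\in\Theta$ and $1/2\le r<1$, and $t:=1-r$. The estimate \eqref{eq:lap} is trivial for $r<1/2$.

\subsection{A differential inequality}

Put $w_\varphi(z):=\Re\bra\varphi,G(z)\varphi\ket$. By \eqref{Pz} and $\|G\|\le1/t$, we have $\|\varphi\|^2/2\le w_\varphi\le\|\varphi\|^2/t$. Since $\Re(1-zV^*)=t+rN_\lambda$,
\begin{equation}\label{quad}
w_\varphi=t\|G\varphi\|^2+r\|N_\lambda^{1/2}G\varphi\|^2=t\|G^*\varphi\|^2+r\|N_\lambda^{1/2}G^*\varphi\|^2 .
\end{equation}
Next, $\partial_zG=GV^*G$, $\ad_AG=zG(\ad_AV^*)G$ and $M^*=V^*+c^{-1}\ad_AV^*$. Therefore
\begin{equation}\label{key}
\partial_zG=GM^*G-(cz)^{-1}\ad_AG .
\end{equation}
Combining \eqref{quad}, \eqref{key} and $(M_k)$, we obtain for $\chi,\varphi\in D(A)$
\begin{equation}\label{diff}
|\partial_z\bra\chi,G\varphi\ket|\le\Bigl(\frac kt+\frac C{\sqrt t}\Bigr)\sqrt{w_\chi w_\varphi}+\frac C{\sqrt t}\bigl(\|A\chi\|\sqrt{w_\varphi}+\|A\varphi\|\sqrt{w_\chi}\bigr).
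\end{equation}

\subsection{The resolvent estimate}

Put $s_0=(1-k)/2$. Let $\|\varphi\|=1$ and $\|A\varphi\|\le L$ with $L\ge2$. We claim that
\begin{equation}\label{diag}
\sqrt{w_\varphi}\le CL^{s_0}t^{-k/2}.
\end{equation}
For $t\ge1/L$ this follows from $w_\varphi\le1/t$. By \eqref{diff}, the function $h=t^{k/2}\sqrt{w_\varphi}$ satisfies
\[
\partial_rh\le Ct^{-1/2}h+CLt^{(k-1)/2}.
\]
Gronwall's lemma, started at $t=1/L$, gives \eqref{diag} for $t<1/L$.

Now let also $\|\chi\|=1$ and $\|A\chi\|\le L'$ with $L'\ge2$. We claim that
\begin{equation}\label{offdiag}
|\bra\chi,G\varphi\ket|\le C(LL')^{s_0}t^{-k}.
\end{equation}
As \eqref{quad} and \eqref{diff} are symmetric, we may assume $L'\ge L$. For $t\ge1/L'$ the claim follows from $\|G\varphi\|\le\sqrt{w_\varphi/t}\le CL^{s_0}t^{-k-s_0}$. For $t<1/L'$, \eqref{diff} and \eqref{diag} give
\[
|\partial_z\bra\chi,G\varphi\ket|\le C(LL')^{s_0}\bigl(kt^{-1-k}+t^{-1/2-k}\bigr)+CL'L^{s_0}t^{s_0-1}.
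\]
The integral of the right side over $(t,1/L')$ is at most $C(LL')^{s_0}(t^{-k}+L'^{\,k})$. This proves \eqref{offdiag}. Summing \eqref{offdiag} over the dyadic spectral subspaces of $\bra A\ket$ yields \eqref{eq:lap}.

\subsection{The dimension estimate}

Fix a unit vector $\psi\in D(A)$ and $\kappa\in(k,1)$. The positive harmonic function $w=w_\psi$ is the Poisson integral of a measure $\nu$. The spectral measure of the unitary part of $V$ in $\psi$ is at most $2\nu$. Since $w\ge1/2$, \eqref{diff} gives $|\nabla w|\le\kappa w/t$ for small $t$.

Let $1<p\le2$, let $0\le\eta\le1$ be smooth and supported in $\Theta$, and set $Y(r)=\int\eta^6w(re^{i\theta})^pd\theta$. We use
\[
\Delta w^p=p(p-1)w^{p-2}|\nabla w|^2,\qquad |(\eta^6)''|\le C\eta^4\le C(\eta^6/t+t^2),\qquad w\le1/t .
\]
With $\beta=p(p-1)\kappa^2$ these give, for small $t$,
\[
r^{-1}(rY')'\le(\beta t^{-2}+Ct^{-1})Y+C .
\]
For small $t$ and $K\ge1$, the function $Kt^{-\beta}$ satisfies the reverse inequality. Comparison gives $Y\le Ct^{-\beta}$.

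Consider the dyadic arcs $I$ of length $2\pi t$, $t=2^{-j}$, on which $\eta=1$. Since $w\ge C^{-1}\nu(I)/t$ on $rI$, we get $\sum_I\nu(I)^p\le Ct^{p-1-\beta}$. For $\alpha<1-p\kappa^2$, those arcs with $\nu(I)\ge t^\alpha$ thus have total mass at most $Ct^{(p-1)(1-p\kappa^2-\alpha)}$, which is summable in $j$. By the Borel--Cantelli lemma, $\nu$-almost every point in the interior of $\{\eta=1\}$ lies in only finitely many of them. So $\nu$ vanishes on the subsets of that interior of dimension less than $\alpha$. Let $p\downarrow1$ and $\kappa\downarrow k$, and use the density of $D(A)$. This completes the proof of Theorem \ref{lap}. \qed

\subsection{Necessity in Theorems \ref{global} and \ref{local}}

For a finite positive measure $\mu$ put
\begin{equation}\label{F}
F(z):=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad u(z):=\Re F(z)=\int\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta).
\end{equation}
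By Lemma \ref{D}, it suffices to find a measure of the right type such that
\begin{equation}\label{contr}
(1-|z|^2)|F'(z)|\le2\kappa\,u(z)
\end{equation}
with some $\kappa<1$, for $z$ near $\partial\bD$ in the global case and for $z$ near $\lambda$ in the local case.

Let $V=U$ be unitary, and let $F_\psi,u_\psi$ correspond to the spectral measure $\mu_\psi$ of $\psi\in D(A)$. Then $F_\psi=2\bra\psi,G\psi\ket-\|\psi\|^2$ and $u_\psi=(1-r^2)\|G\psi\|^2=(1-r^2)\|G^*\psi\|^2$. By \eqref{2N}, $\|N_\lambda^{1/2}G\|=\|N_\lambda^{1/2}G^*\|\le2$. So \eqref{key} and $(M_k)$ give, for every $\gamma\in\bR$,
\begin{equation}\label{unit}
(1-r^2)|F_\psi'|\le2ku_\psi+C\sqrt{(1-r^2)u_\psi}\,\bigl(\|(A-\gamma)\psi\|+C_0\|\psi\|\bigr),
\end{equation}
with $C$ independent of $\psi$ and $\gamma$.

\emph{The global case.} Here $C_0=0$ by Lemma \ref{Mk}. If $A\psi=0$, then \eqref{unit} is \eqref{contr}. This proves (a)$\Rightarrow$(b).

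In general, choose an orthonormal basis $(\psi_j)$ such that each $\psi_j$ lies in the spectral subspace of $A$ for an interval of length $\epsilon$. Since $1-r^2\le4u_{\psi_j}$, each $\mu_{\psi_j}$ satisfies \eqref{contr} with $\kappa=k+C\epsilon$, which is less than $1$ for small $\epsilon$. The measure $\sum2^{-j}\mu_{\psi_j}$ then satisfies \eqref{contr} too, and it is of maximal spectral type.

\emph{The local case.} By Lemma \ref{Mk}, $(M_k)$ holds on a neighborhood of the given point $\lambda$. Put $\hil_j=\ran1_{[j,j+1)}(A)$. We claim that $\int|\zeta-\lambda|^{-2}d\mu_\psi$ is not bounded on the unit vectors of $\bigcup_j\hil_j$.

Suppose it is bounded by $K^2$. By duality, $\|1_{[j,j+1)}(A)\varphi\|\le K\|(U-\lambda)\varphi\|$ for all $j$ and $\varphi$. Take a real $\eta\in C_c^\infty(-1,1)$ with $\int\eta^2=1$, and put $\eta_\gamma=\eta(A/L-\gamma)$ with $L\ge1$. Then
\[
\|\varphi\|^2=\int\|\eta_\gamma\varphi\|^2d\gamma\le4LK^2\int\|(U-\lambda)\eta_\gamma\varphi\|^2d\gamma .
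\]
By Plancherel's theorem,
\[
\int\|[U,\eta_\gamma]\varphi\|^2d\gamma=\int|\hat\eta(\tau)|^2\|[U,e^{i\tau A/L}]\varphi\|^2d\tau\le CL^{-2}\|\varphi\|^2 .
\]
For large $L$ we get $\|\varphi\|\le C\|(U-\lambda)\varphi\|$. This is impossible since $\lambda$ is in the spectrum, and the claim is proved.

We can thus choose a total sequence of unit vectors $\psi_i\in\bigcup_j\hil_j$ and summable weights $c_i>0$ such that $\mu=\sum c_i\mu_{\psi_i}$ satisfies $\int|\zeta-\lambda|^{-2}d\mu=\infty$. This measure is of maximal spectral type. By \eqref{unit} and the Cauchy--Schwarz inequality,
\[
(1-r^2)|F'|\le2ku+C\sqrt{(1-r^2)u}.
\]
By Fatou's lemma, $u(z)/(1-|z|^2)\to\infty$ as $z\to\lambda$. So \eqref{contr} holds near $\lambda$ for any $\kappa>k$. \qed

\section{Construction of the conjugate operator}\label{inverse}

Let $\mu$ be a probability measure of class $(D)$ on $\partial\bD$. By Lemma \ref{D}, \eqref{contr} holds on all of $\bD$ with some $\kappa\in(0,1)$. Let $\cL\subset\hil=L^2(\mu)$ be the space of Laurent polynomials; it is faithfully embedded because $\mu$ has full support. Let $\cL_n$ be the span of the $\zeta^j$ with $|j|\le n$, and $\Pi_n$ the orthogonal projection onto $\cL_n$. Note that $U^{\pm1}$ maps $\cL_n$ into $\cL_{n+1}$, and $\cL_{n+1}^\perp$ into $\cL_n^\perp$.

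The plan is as follows. Because $\kappa<1$, generalized eigenfunctions have much more mass in degrees of order $\Lambda n$ than in degrees of order $n$, for large $\Lambda$. This produces commutators that are at least $1$ in degrees of order $n$ and at least $-1/2$ in degrees of order $\Lambda n$. Their sum over a geometric sequence of $n$ is at least $1/2$.

\subsection{Growth of generalized eigenfunctions}

The estimates of this subsection are modeled on the bounds of Mastroianni and Totik for Christoffel functions of doubling weights \cite{MT}, and on the Jitomirskaya--Last inequality \cite{JL}.

Let $\varrho$ be the distance on $\bD$ for the metric $2|dz|/(1-|z|^2)$. For $x,x'\in\partial\bD$ and $t,t'\in(0,1]$,
\begin{equation}\label{dist}
e^{\varrho((1-t)x,(1-t')x')}\le\frac{4(t+t'+|x-x'|)^2}{tt'} .
\end{equation}
We write $x_n:=(1-1/n)x$. For $z\in\bD$ define a Hilbert norm on $\bC^2$ by
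\[
|(\alpha,\beta)|_z^2:=\frac{|\alpha+\beta F(z)|^2+|\alpha-\beta\overline{F(z)}|^2}{u(z)}=2(|p|^2+|q|^2),
\]
where $p=(\alpha+i\beta\Im F)/\sqrt u$ and $q=\beta\sqrt u$. Let $|\cdot|_z^*$ be the dual norm for the bilinear pairing $\xi\cdot v$. As $z$ varies,
\[
d(|p|^2+|q|^2)=(|q|^2-|p|^2)\frac{du}u+2\Re(i\bar pq)\frac{d\Im F}u ,
\]
and this is at most $(|p|^2+|q|^2)|dF|/u$ in modulus. So \eqref{contr} gives
\begin{equation}\label{distort}
u(z)\le e^{\kappa\varrho(z,z')}u(z'),\qquad |v|_z^2\le e^{\kappa\varrho(z,z')}|v|_{z'}^2 ,
\end{equation}
and the same holds for the dual norms.

For $\varphi\in\cL$ put
\[
\alpha_\varphi(z):=2z\int\frac{\varphi(\zeta)-\varphi(z)}{\zeta-z}\,d\mu(\zeta)-\varphi(z),\qquad v_\varphi:=(\alpha_\varphi,\varphi).
\]
If $\varphi\in\cL_n$, then $\alpha_\varphi\in\cL_n$. We define $F$ by \eqref{F} also for $|z|>1$, so that $F(1/\bar z)=-\overline{F(z)}$. For $|z|\ne0,1$,
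\begin{equation}\label{cauchy}
\alpha_\varphi(z)+\varphi(z)F(z)=2z\int\frac{\varphi(\zeta)}{\zeta-z}\,d\mu(\zeta).
\end{equation}

\begin{lemma}\label{upper}
For $n\ge2$, $\varphi\in\cL_n$ and $x\in\partial\bD$ one has $|v_\varphi(x)|_{x_n}\le C\sqrt n\,\|\varphi\|$.
\end{lemma}

\begin{proof}
Let $v=v_\varphi$, $0<\delta\le1/4$ and $r=1-\delta/n$. Let $m=\max_x|v(x)|_{rx}$ be attained at $y\in\partial\bD$, and put $z=ry$ and $z^*=y/r$. By \eqref{dist} and \eqref{distort},
\[
|v(x)|_z\le C\delta^{-\kappa}(1+n|x-y|)\,m\qquad(x\in\partial\bD).
\]
Lemma \ref{bern} then gives
\[
|v(z)-v(y)|_z+|v(z^*)-v(y)|_z\le C\delta^{1-\kappa}m .
\]
Both at $z$ and at $z^*$, the right side of \eqref{cauchy} is bounded by $2\|\varphi\|\sqrt{u(z)/(1-r^2)}$. By the definition of $|\cdot|_z$ we obtain
\[
m=|v(y)|_z\le4\|\varphi\|(1-r^2)^{-1/2}+C\delta^{1-\kappa}m ,
\]
with $C$ independent of $\delta$. Since $\kappa<1$, we can fix $\delta$ so that the last term is at most $m/2$. Finally, $|\cdot|_{rx}$ and $|\cdot|_{x_n}$ are comparable by \eqref{distort}.
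\end{proof}

Put $\cL^0:=\cL\cap1^\perp$. A \emph{solution} at $x\in\partial\bD$ is a linear functional $\ell$ on $\cL$ which vanishes on $(U-x)\cL^0$. This subspace has codimension two, and $v_{(U-x)\varphi}(x)=(2x\bra1,\varphi\ket,0)$. Hence the solutions at $x$ are exactly the functionals
\[
\ell(\varphi)=\xi\cdot v_\varphi(x),\qquad\xi\in\bC^2 .
\]
We denote by $\|\ell\|_n$ the norm of the restriction of $\ell$ to $\cL_n$.

\begin{lemma}\label{growth}
There is an integer $\Lambda\ge2$ such that $\|\ell\|_{\Lambda n}^2\ge4\|\ell\|_n^2$ for all $n\ge2$, all $x\in\partial\bD$ and all solutions $\ell$ at $x$.
\end{lemma}

\begin{proof}
Lemma \ref{upper} says that
\begin{equation}\label{up}
\|\ell\|_n\le C\sqrt n\,|\xi|^*_{x_n}.
\end{equation}
We prove a matching lower bound. Let $z=x_n$ and $r=|z|$. The formula for $\ell$ extends to functions analytic near $\partial\bD$. For $w\in\{z,1/\bar z\}$ and $g(\zeta)=\zeta/(\zeta-w)$, a direct computation gives
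\[
v_g(x)=g(x)\,(-F(w),1),\qquad\frac{|g(x)|}{\|g\|}=n\sqrt{\frac{1-r^2}{u(z)}}\ge\sqrt{\frac n{u(z)}}.
\]
The two vectors $(-F(w),1)$ are orthogonal for $|\cdot|_z$, and both have norm $2\sqrt{u(z)}$. So for one of the two choices of $w$,
\[
|\ell(g)|\ge\sqrt{2n}\,|\xi|_z^*\,\|g\| .
\]
This function is $g=1/(1-\omega)$ with $\omega=z/\zeta$, or $g=-\omega/(1-\omega)$ with $\omega=\bar z\zeta$. For an integer $L\ge1$ put $f=(1-\omega^{Ln})g\in\cL_{Ln}$. Then $g=\sum_{j\ge0}\omega^{jLn}f$, uniformly near $\partial\bD$. The $j$-th term lies in $\cL_{(j+1)Ln}$ and has norm at most $2e^{-jL}\|g\|$. By \eqref{up}, \eqref{dist} and \eqref{distort}, we have $\|\ell\|_{(j+1)Ln}\le C(j+1)L\sqrt n\,|\xi|^*_z$. Therefore
\[
\sqrt{2n}\,|\xi|_z^*\le2\|\ell\|_{Ln}+C\sqrt n\,|\xi|^*_z\sum_{j\ge1}(j+1)Le^{-jL}.
\]
For a fixed large $L$, it follows that $\|\ell\|_{Ln}\ge\frac12\sqrt n\,|\xi|^*_{x_n}$ for all $n\ge2$.

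Now apply this with $Kn$ in place of $n$, and use \eqref{distort} and \eqref{up}:
\[
\|\ell\|^2_{LKn}\ge\tfrac14Kn\bigl(|\xi|^*_{x_{Kn}}\bigr)^2\ge C^{-1}K^{1-\kappa}n\bigl(|\xi|^*_{x_n}\bigr)^2\ge C^{-1}K^{1-\kappa}\|\ell\|_n^2 .
\]
Take $\Lambda=LK$ with $K$ large.
\end{proof}

\subsection{One scale at a time}

Put $n_m=2\Lambda^m$ and
\[
Q_0:=\Pi_{n_1},\qquad Q_m:=\Pi_{n_{m+1}}-\Pi_{n_m}\ \ (m\ge1),\qquad Z_m:=\tfrac12Q_{m+1}-Q_m .
\]
Let $\cS_m:=\ran(Q_m+Q_{m+1})$ and $\cS'_m:=\{\varphi\in\cS_m;\ U\varphi\in\cS_m,\ \varphi\perp1\}$. We say that a selfadjoint operator is \emph{supported} in a subspace if its range is contained in it.

The next lemma is a statement of Fej\'er--Riesz type. Its proof, by separation and a finite dimensional unitary extension, follows a known scheme; compare \cite{HMP}.

\begin{lemma}\label{block}
For each $m\ge0$ there are $P\ge0$ supported in $\cS_m$ and a selfadjoint $Y$ supported in $\cS_m'$ such that
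\[
Z_m=P+Y-UYU^* .
\]
\end{lemma}

\begin{proof}
We drop the index from $\cS_m$, $\cS'_m$ and $Z_m$. First we show that
\begin{equation}\label{ext}
\cS\cap(U-x)\cL^0=(U-x)\cS'\qquad(x\in\partial\bD).
\end{equation}
The inclusion $\supset$ is clear. Let $\varphi\in\cL^0$ and $(U-x)\varphi\in\cS$. Comparing extreme coefficients shows that $\varphi,U\varphi\in\cL_{n_{m+2}}$, which settles the case $m=0$. For $m\ge1$, the moments $c_j=\bra\zeta^j,\varphi\ket$ satisfy $c_0=0$ and $c_{j-1}=xc_j$ for $|j|\le n_m$. So they vanish for $-n_m-1\le j\le n_m$, and $\varphi,U\varphi\perp\cL_{n_m}$. This proves \eqref{ext}.

Let $0\ne v\in\cS$ be orthogonal to $(U-x)\cS'$. By \eqref{ext}, the functional $\bra v,\cdot\ket$ on $\cS$ extends to a solution $\ell$ at $x$. Lemma \ref{growth} gives
\[
\|Q_{m+1}v\|^2=\|\ell\|^2_{n_{m+2}}-\|\ell\|^2_{n_{m+1}}\ge3\|\ell\|^2_{n_{m+1}}\ge3\|Q_mv\|^2 .
\]
Hence $\bra v,Zv\ket>0$.

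The operators $P+Y-UYU^*$ with $P$ positive definite on $\cS$ form an open convex cone in the space of selfadjoint operators on $\cS$. Suppose that $Z$ is not in this cone. By separation there is $T\ne0$ on $\cS$ with
\[
T\ge0,\qquad\tr TZ\le0,\qquad\bra U\varphi,TU\varphi\ket=\bra\varphi,T\varphi\ket\quad(\varphi\in\cS').
\]
The map $T^{1/2}\varphi\mapsto T^{1/2}U\varphi$, $\varphi\in\cS'$, is isometric. As $\dim\cS<\infty$, it extends to a unitary operator on $\cS$. Let $(e_j)$ be an orthonormal basis of its eigenvectors, with eigenvalues $\lambda_j$. Then $v_j=T^{1/2}e_j$ is orthogonal to $(U-\lambda_j)\cS'$, and $T=\sum|v_j\ket\bra v_j|$. Therefore $\tr TZ=\sum\bra v_j,Zv_j\ket>0$, a contradiction.
\end{proof}

Lemma \ref{block} gives no useful bound on the norms of $P$ and $Y$. We obtain such bounds by averaging in time. For $m\ge1$ put $E_m:=\Pi_{2n_{m+2}}-\Pi_{n_m/2}$.

\begin{lemma}\label{average}
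For each $m\ge1$ there are $P_m\ge0$ and a selfadjoint $A_m$, both supported in $\ran E_m$, such that
\begin{equation}\label{Am}
A_m-UA_mU^*=P_m-Z_m ,
\end{equation}
with $\|P_m\|\le C$ and $\|A_m\|\le Cn_m$. The constant $C$ does not depend on $m$.
\end{lemma}

\begin{proof}
Let $Z=Z_m$, let $P,Y$ be as in Lemma \ref{block}, and put $N=n_{m+2}$ and $\varpi(x)=N/u(x_N)$. By \eqref{dist} and \eqref{distort},
\[
\varpi(x)\le C(1+N|x-y|)^2\varpi(y).
\]
If $I$ is an arc of length $2\pi/N$, then $u(y_N)\ge C^{-1}N\mu(I)$ for $y\in I$, so $\int_I\varpi\,d\mu\le C$. Consequently
\begin{equation}\label{schur}
\sup_x\int\frac{\varpi(y)\,d\mu(y)}{(1+N|x-y|)^2}\le C .
\end{equation}

Let $k_x\in\cL_N$ be the reproducing kernel: $\bra k_x,\varphi\ket=\varphi(x)$ for $\varphi\in\cL_N$. Since $|(\alpha,\beta)|_z^2\ge2u(z)|\beta|^2$, Lemma \ref{upper} gives $\|k_x\|^2\le C\varpi(x)$. An operator $X$ supported in $\cL_N$ has the integral kernel $X(x,y)=\bra k_x,Xk_y\ket$. In these terms Lemma \ref{block} reads
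\[
Z(x,y)-P(x,y)=(1-x\bar y)\,Y(x,y).
\]
In particular $P(x,x)=Z(x,x)$. Since $P\ge0$ and $\|Z\|\le1$, it follows that
\begin{equation}\label{kerP}
|P(x,y)|+|Z(x,y)|\le C\sqrt{\varpi(x)\varpi(y)}.
\end{equation}
For fixed $y$, the polynomial $(Z-P)(\cdot,y)\in\cL_N$ vanishes at $y$ and is bounded by $C\varpi(y)(1+N|x-y|)$. Lemma \ref{bern} gives $|Y(x,y)|\le CN\varpi(y)$. As $Y$ is selfadjoint, we may exchange $x$ and $y$, and so
\begin{equation}\label{kerY}
|Y(x,y)|\le CN\sqrt{\varpi(x)\varpi(y)}.
\end{equation}

Let $h=n_m/2$, $p_j=(h-|j|)/h^2$ and $\widetilde X:=\sum_{|j|<h}p_jU^jXU^{-j}$. This average multiplies the kernel of $X$ by
\[
\Bigl|\frac1h\sum_{j=0}^{h-1}(x\bar y)^j\Bigr|^2\le\frac C{(1+N|x-y|)^2},
\]
where we used $N/h=2\Lambda^2$. By \eqref{schur}, \eqref{kerP}, \eqref{kerY} and the Schur test,
\[
\|\widetilde P\|\le C,\qquad\|\widetilde Y\|\le CN .
\]
Put $Y_j=\sum_{0\le i<j}U^iZU^{-i}$ for $j\ge0$ and $Y_j=-\sum_{j\le i<0}U^iZU^{-i}$ for $j<0$. Then $Z-U^jZU^{-j}=Y_j-UY_jU^*$. So $Y'=\sum p_jY_j$ satisfies
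\[
Z-\widetilde Z=Y'-UY'U^*,\qquad\|Y'\|\le h .
\]
Since $\widetilde Z=\widetilde P+\widetilde Y-U\widetilde YU^*$, the operators $P_m=\widetilde P$ and $A_m=-\widetilde Y-Y'$ satisfy \eqref{Am}. They are supported in $\ran E_m$, because $U^j\cS_m\subset\ran E_m$ for $|j|\le h$.
\end{proof}

For $m=0$ we take $P_0=P$ and $A_0=-Y$ from Lemma \ref{block}, so that \eqref{Am} holds as well. Define
\[
A:=\sum_{m\ge0}A_m\quad\text{on }\cL .
\]
The sum is finite on each polynomial. The operator $A$ is symmetric, maps $\cL$ into itself, and satisfies $A1=0$. By \eqref{Am},
\begin{equation}\label{comm}
A-UAU^*=B':=\sum_{m\ge0}P_m+\tfrac12(1+Q_0)\ge\tfrac12\quad\text{on }\cL .
\end{equation}
The projections $E_m$ commute and $\sum E_m\le C$, so $B'$ is bounded. Thus $U^*AU-A=B:=U^*B'U\ge\frac12$ on $\cL$.

\subsection{Selfadjointness, end of the proof of Theorem \ref{global}}

It remains to find a selfadjoint extension of $A$ whose domain is invariant under $U$. Let
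\[
X:=\sum_{l\ge0}(1-\Pi_l)
\]
be the selfadjoint operator equal to $l$ on $\cL_l\ominus\cL_{l-1}$ and to $0$ on the constants. Put $|\varphi|_X=\|X^{1/2}\varphi\|$. On $\ran E_m$ we have $X\ge n_m/2$. So Lemma \ref{average} and $A_01=0$ give
\begin{equation}\label{form}
|\bra\chi,A\varphi\ket|\le C|\chi|_X|\varphi|_X\qquad(\chi,\varphi\in\cL).
\end{equation}

We now prove the reverse estimate. Write $\varphi=\mathrm{const}+\varphi_++\varphi_-$, where $\varphi_+=\sum_{j\ge1}c_j\zeta^j$ and $\varphi_-$ contains the negative powers. Let $f_l=\sum_{j\ge l}c_j\zeta^{j-l}$. Then $\varphi_+=Uf_1$ and $f_l=c_l+Uf_{l+1}$. Since $A1=0$,
\[
\bra Uf_l,AUf_l\ket=\bra f_l,Bf_l\ket+\bra Uf_{l+1},AUf_{l+1}\ket .
\]
(For $B=1$ this is the recursion behind the Dirichlet type spaces of \cite{Ri}.) Also $\varphi_+-U^lf_l\in\cL_{l-1}$, so $\|f_l\|\ge\|(1-\Pi_{l-1})\varphi_+\|$. Hence
\[
\bra\varphi_+,A\varphi_+\ket=\sum_{l\ge1}\bra f_l,Bf_l\ket\ge\tfrac12|\varphi_+|_X^2 .
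\]
The same argument with $U^*$ and \eqref{comm} gives $\bra\varphi_-,A\varphi_-\ket\le-\frac12|\varphi_-|^2_X$. The mixed terms cancel in the following real part, and we get
\begin{equation}\label{infsup}
\Re\bra\varphi_+-\varphi_-,A\varphi\ket\ge\tfrac12\bigl(|\varphi_+|_X^2+|\varphi_-|_X^2\bigr)\ge\tfrac14|\varphi_+-\varphi_-|_X\,|\varphi|_X .
\end{equation}

By \eqref{form}, the form of $A$ extends to $D(X^{1/2})$ as
\[
\mathfrak a(\chi,\varphi)=\bra X^{1/2}\chi,A'X^{1/2}\varphi\ket ,
\]
with $A'$ bounded and selfadjoint on $1^\perp$. By \eqref{infsup}, $A'$ is bounded below, hence invertible. So $X^{-1/2}A'^{-1}X^{-1/2}$ is bounded, selfadjoint and injective on $1^\perp$. Let $\hat A$ be the direct sum of its inverse and of $0$ on the constants. Then $\hat A$ is selfadjoint. Its domain consists of the $\varphi\in D(X^{1/2})$ for which $\mathfrak a(\cdot,\varphi)$ is continuous on $\hil$, and it represents $\mathfrak a$.

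From $U^{\pm1}\cL_l\subset\cL_{l+1}$ we get $U^{\mp1}XU^{\pm1}\le X+1$. So $U^{\pm1}$ preserve $D(X^{1/2})$ and are bounded on it. The identity
\[
\mathfrak a(U\chi,U\varphi)=\mathfrak a(\chi,\varphi)+\bra\chi,B\varphi\ket
\]
therefore extends from $\cL$ to $D(X^{1/2})$. It shows that $UD(\hat A)\subset D(\hat A)$ and $U^*\hat AU-\hat A=B\ge\frac12$. This proves (b)$\Rightarrow$(a). \qed

\subsection{End of the proof of Theorem \ref{local}}

Suppose that $U$ has constant multiplicity, and spectral type $\mu$ of class $(D)$, on an arc $J$ centered at $\lambda$. We may take $|J|=\pi/p$ with $p$ an integer. Condition $(D)$ excludes atoms in $J$. Extend $\mu|_J$ to the circle by successive reflections. An arc of length at most $|J|$ folds onto a subarc of $J$ whose length and mass differ from its own by a factor at most $2$. So the extension is of class $(D)$ on $\partial\bD$.

By Theorem \ref{global} and a tensor product with the identity, there is a unitary $U_0\in C^1(A^0)$ with $B=U_0^*A^0U_0-A^0\ge a>0$ whose part in $J$ is unitarily equivalent to that of $U$. Let $T=\chi(U_0)\in C^1(A^0)$, where $\chi$ is real, smooth, supported in the interior of $J$ and equal to $1$ near $\lambda$.

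The operator $TA^0T$ is essentially selfadjoint on $D(A^0)$. Indeed, it differs from $A^0T^2$ and from $T^2A^0$ by bounded operators. So the domain of its adjoint is $\{\varphi;\ T^2\varphi\in D(A^0)\}$. For such $\varphi$ and $R_\epsilon=(1+i\epsilon A^0)^{-1}$,
\[
A^0T^2R_\epsilon\varphi=R_\epsilon A^0T^2\varphi+(1-R_\epsilon)(\ad_{A^0}T^2)R_\epsilon\varphi\longrightarrow A^0T^2\varphi\qquad(\epsilon\to0).
\]

The closure $A^1$ of $TA^0T$ is reduced by the spectral subspace of $U_0$ for $J$, and $U_0^*A^1U_0-A^1=TBT\ge aT^2$. Transport the part of $A^1$ in this subspace to $\ran E(J)$, and extend it by $0$. The result is conjugate to $U$ at $\lambda$. \qed

\section{Appendix}

The first lemma is a weighted Bernstein inequality.

\begin{lemma}\label{bern}
Let $f$ be a Laurent polynomial of degree at most $n\ge1$ with values in a normed space. Let $y\in\partial\bD$, and suppose $\|f(x)\|\le1+n|x-y|$ on $\partial\bD$. Then
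\[
\|f(w)-f(y)\|\le Cn|w-y|
\]
whenever $|w-y|\le\frac1{2n}$ or $w\in\partial\bD$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $q(w)=n^{-1}\sum_{j=0}^{n-1}(w/y)^j$. Then $qf$ has degree at most $2n$, and $\|qf\|\le3$ on $\partial\bD$. On the disc $|w-y|\le\frac1{2n}$, the maximum principle gives $\|qf\|\le12$, while $|q-1|\le e^{1/2}-1<1$. So $f$ is bounded by an absolute constant on this disc, and the Schwarz lemma applies. For the remaining $w\in\partial\bD$ the claim follows directly from the hypothesis.
\end{proof}

In its global form, the second lemma is essentially \cite[Theorem 1.1]{Ni}. We include a proof because we also need the local form.

\begin{lemma}\label{D}
Let $\mu\ne0$ be a finite positive measure, and let $F,u$ be as in \eqref{F}.
\begin{enumerate}
\item Let $J_0$ be an open arc or the whole circle. If \eqref{contr} holds on $[r_0,1)\cdot J_0$ with $\kappa<1$, then $\mu$ is of class $(D)$, with $d=1+\kappa$, on every closed arc $K\subset J_0$. If $J_0=\partial\bD$, one may take $K=\partial\bD$.
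\item If $\mu$ is of class $(D)$ on $\partial\bD$, then \eqref{contr} holds on $\bD$ for some $\kappa<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an arc $I$ with center $x$ put $z_I=(1-|I|/2\pi)x$. Let $2^jI$ be the concentric arc of length $\min(2^j|I|,2\pi)$. The usual bounds on the Poisson kernel give
\begin{equation}\label{poisson}
C^{-1}\mu(I)\le|I|\,u(z_I)\le C\sum_{j\ge0}4^{-j}\mu(2^jI).
\end{equation}

1. Let $I\subset K$ and $J\supset I$. Then $u(z_J)\le C(|J|/|I|)^\kappa u(z_I)$. For short $J$ this follows by integrating $|\nabla\log u|\le2\kappa/(1-|z|^2)$, first along a radius and then along a circle. Harnack's inequality extends it to all $J$. Hence
\begin{equation}\label{Jbound}
\mu(J)\le C(|J|/|I|)^{1+\kappa}\,|I|\,u(z_I).
\end{equation}
So the terms $j\ge j_0$ contribute at most $C2^{-j_0(1-\kappa)}|I|u(z_I)$ to \eqref{poisson}. For a fixed large $j_0$ we get $|I|u(z_I)\le C\mu(2^{j_0}I)$. Applying this to $2^{-j_0}I$ and using Harnack's inequality gives $|I|u(z_I)\le C\mu(I)$. With \eqref{Jbound}, this is $(D)$.

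2. Write $z=z_I$. Since $d<2$, \eqref{poisson} gives $|I|u(z)\le C\mu(I)$. So the probability measure
\[
d\pi_z=\frac{1-|z|^2}{|\zeta-z|^2}\,\frac{d\mu}{u(z)}
\]
gives mass at least $C^{-1}$ to each quarter of $I$. With $b_z(\zeta)=(\zeta-z)/(1-\bar z\zeta)$, differentiation of \eqref{F} yields
\[
\frac{(1-|z|^2)F'(z)}{2u(z)}=\int\overline{b_z}\,d\pi_z .
\]
The map $b_z$ is a diffeomorphism of $\partial\bD$, with $|b_z'|\ge C^{-1}/|I|$ on $I$. It therefore sends the first and third quarters of $I$ to arcs at distance at least $C^{-1}$ from each other. So the modulus of the integral is bounded by a constant less than $1$, uniformly in $z$.
\end{proof}

\end{document}
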